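\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{An exotic $\R^4$ without instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Yang-Mills theory, instanton, open four-manifold, exotic smooth structure, knot trace}

\subjclass[2020]{53C07, 57K41}

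\begin{abstract}
By a theorem of Taubes, every closed oriented Riemannian four-manifold carries a non-flat instanton.
Tsukamoto found an open counterexample, whose second homology has infinite rank.
We construct a complete Riemannian manifold homeomorphic to $\R^4$ on which every finite energy instanton, of either duality and with any compact structure group, is flat.
More generally, every open oriented topological four-manifold has a smooth structure whose generic metric carries only locally abelian instantons.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

An \emph{instanton} on an oriented Riemannian $4$-manifold is an anti-self-dual (ASD) connection $A$ whose energy $\int|F_A|^2d\vol$ is finite.
On a closed manifold, non-flat $SU(2)$ instantons always exist (Taubes \cite{Taubes}).
Moduli spaces of instantons have also been constructed on several classes of open manifolds with controlled ends:
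periodic ends \cite{Taubes periodic}, Casson handles of bounded type \cite{Kato}, and cylindrical ends, for which \cite{Duncan-Hambleton} proves existence theorems.
Tsukamoto \cite{Tsukamoto} showed that existence can fail.
The connected sum of infinitely many copies of $\mathbb{C}P^2$ has a complete metric for which all $SU(2)$ instantons are flat.

In that example the obstruction is homological.
The expected dimension of the moduli space of charge $k$ is $8k-3(1-b_1+b_+)$, and $b_+=\infty$.
This leaves the question whether infinite topology is the only reason for an open manifold to lack instantons.
We show that it is not. The smooth structure alone can be responsible.

\begin{theorem}\label{thm: exotic}
There are a smooth oriented manifold $\mathcal{R}$ homeomorphic to $\R^4$ and a complete Riemannian metric of bounded geometry on $\mathcal{R}$ with the following property.
Let $G$ be any compact Lie group, and let $A$ be a self-dual or anti-self-dual connection on a principal $G$-bundle over $\mathcal{R}$ with
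\[ \int_{\mathcal{R}}|F_A|^2d\vol<+\infty. \]
Then $A$ is flat.
\end{theorem}

For $\mathcal{R}$ the dimension formula gives $8k-3$, just as for Euclidean space, where all these moduli spaces are non-empty.
There is a version of the theorem for every topological type.
Recall that the \emph{restricted holonomy group} of a connection consists of its holonomies along null-homotopic loops.
We write $b_-(X)=0$ if the cup product form on $H^2_c(X;\R)$ is positive semi-definite.

\begin{theorem}\label{thm: general}
Every connected non-compact oriented topological $4$-manifold $X$ has a smooth structure and a complete Riemannian metric of bounded geometry such that every self-dual or anti-self-dual connection of finite energy, with any compact structure group, has abelian restricted holonomy group.
If $X$ is simply-connected and $b_-(X)=0$, we can also arrange that every instanton is flat.
\end{theorem}

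Both statements follow from Theorem \ref{thm: main}, which gives a condition on the smooth structure under which a generic metric works.
To our knowledge $\mathcal{R}$ is the first example without non-flat instantons that has finitely generated homology.

\begin{remark}
We do not determine exactly which smoothings of $\R^4$ have such metrics.
The energy bound is used throughout, and we make no claim about connections of infinite energy.
\end{remark}

The proof in \cite{Tsukamoto} combines linear theory in weighted spaces with transversality.
Our proof uses neither.
It rests on an a priori estimate (Proposition \ref{prop: handles}):
attaching a $2$-handle with very large positive framing and a suitable metric forces the holonomy along the attaching loop to be almost trivial.
Such handles can cancel $1$-handles and so create no homology.
Combined with Freedman's theorem on knots with trivial Alexander polynomial, they allow us to impose a commutator identity on the holonomy of instantons without changing the topology of the manifold.

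\section{Knot traces at infinity}\label{section: traces}

\subsection{Construction}

The \emph{trace} $T(J)$ of a knot $J\subset S^3$ is the compact oriented $4$-manifold obtained by attaching a $0$-framed $2$-handle to $B^4$ along $J$.
Let $\Delta_J$ denote the Alexander polynomial.

\begin{definition}\label{def: rich}
A connected non-compact oriented smooth $4$-manifold $X$ is \emph{rich} if, for every compact $K\subset X$, some component $V$ of $X\setminus K$ has the following property.
For any finitely many knots $J_1,\dots,J_m$ with $\Delta_{J_i}=1$, there is an orientation preserving smooth embedding of $T(J_1)\sqcup\dots\sqcup T(J_m)$ in $V$.
\end{definition}

Reversing the orientation of $T(J)$ gives the trace of the mirror image of $J$.
So richness does not depend on the orientation of $X$.

We use two theorems of topological $4$-manifold theory.
A knot with $\Delta_J=1$ bounds a topologically flat disk in $B^4$ (Freedman; \cite[Theorem 11.7B]{Freedman-Quinn}).
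A connected non-compact topological $4$-manifold, possibly with boundary, admits a smooth structure (Quinn \cite{Quinn}; \cite[Section 8.2]{Freedman-Quinn}).
The next proof is the familiar construction of an exotic $\R^4$ from a topologically slice knot \cite[Section 9.4]{Gompf-Stipsicz}, carried out for all these knots at once.

\begin{proposition}\label{prop: rich}
Every connected non-compact oriented topological $4$-manifold $X$ has a rich smooth structure.
\end{proposition}

\begin{proof}
Suppose $\Delta_J=1$.
In $S^4=B^4\cup B^4$, the union of one ball with a neighborhood of a flat disk in the other is a copy of $T(J)$.
Hence any $4$-ball contains a topologically embedded copy of $T(J)$, with the correct orientation and with bicollared boundary.

Let $J_1,J_2,\dots$ be a sequence in which every knot with trivial Alexander polynomial occurs infinitely often.
Choose a proper ray in $X$ and a locally finite sequence of disjoint closed balls meeting it.
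Embed $T(J_i)$ in the $i$-th ball.
Each $\partial T(J_i)$ is connected, so $X\setminus\bigcup_i\Int T(J_i)$ is connected.
It is non-compact, and hence smoothable.
Homeomorphisms of smooth $3$-manifolds are isotopic to diffeomorphisms, so we can glue the smooth traces back and obtain a smooth structure on $X$.
Given a compact set $K$, the component of $X\setminus K$ containing the tail of the ray contains all but finitely many of the traces.
\end{proof}

\subsection{Statement of the main theorem}

Let $\Met(X)$ be the space of smooth Riemannian metrics on $X$, with the topology of $\mathcal{C}^\infty$-convergence on compact sets.
It is a $G_\delta$ subset of a Fr\'echet space, and hence a Baire space.
A property holds for \emph{generic} $g$ if it holds outside a countable union of closed nowhere dense subsets of $\Met(X)$.

\begin{theorem}\label{thm: main}
Let $X$ be a rich $4$-manifold. For generic $g\in\Met(X)$ the following statements hold for all compact structure groups.

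\noindent
(a) Every $g$-instanton on $X$ has abelian restricted holonomy group.

\noindent
(b) If $X$ is simply-connected and $b_-(X)=0$, then every $g$-instanton on $X$ is flat.
\end{theorem}

\begin{remark}
A rich smoothing of $\R^4$ is exotic.
Indeed, a knot whose trace embeds smoothly in the standard $\R^4$ is smoothly slice, while the positive untwisted Whitehead double of the right-handed trefoil has $\Delta=1$ and is not smoothly slice (see \cite{Rudolph}).
\end{remark}

\subsection{Ideas of the proof of Theorem \ref{thm: main}}

Let $Z$ be a compact $4$-manifold with three $1$-handles $a_1,a_2,a_3$ and one $2$-handle which imposes the relation $[[a_1,a_2],a_3]=1$.
Attach many copies of $Z$ to a large compact part of $X$.
A connection of bounded energy is almost flat on most copies, and there its holonomy almost satisfies this relation.

Now take arbitrary loops $\ell_1,\ell_2,\ell_3$ in a ball of $X$, and attach $2$-handles along the loops $\ell_\nu^{-1}a_\nu$.
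If the framings are very large, our estimate shows that $\ell_\nu$ and $a_\nu$ have almost the same holonomy.
The errors are controlled by the energy in the handles, so they too are small for most copies.
In the limit, the holonomy group of the ball satisfies the identity $[[h_1,h_2],h_3]=1$.
It is therefore abelian.

Topologically, the new $2$-handles cancel the $1$-handles and turn each copy of $Z$ into the trace of a highly twisted knot.
Because we use a triple commutator, this knot has trivial Alexander polynomial for all framings.
So the whole construction fits inside a rich manifold.

\textbf{Organization of the paper:}
Section \ref{section: preliminaries} collects analytic tools.
Section \ref{section: handles} proves the holonomy estimate, and Section \ref{section: knots} constructs $Z$.
Non-abelian instantons are excluded in Section \ref{section: non-abelian} and abelian ones in Section \ref{section: abelian}.
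The theorems are deduced in Section \ref{section: proofs}.

\section{Some preliminaries}\label{section: preliminaries}

\subsection{Holonomy and Uhlenbeck's theorems}

Until Section \ref{section: proofs}, a connection means a smooth unitary connection on a Hermitian vector bundle of rank $n$.
Endomorphisms carry the Hilbert--Schmidt norm.
The ASD equation and the energy depend only on the conformal class of the metric.
For a loop $\gamma$ set
\[ H_A(\gamma):=|\Hol_A(\gamma)-1|\le 2\sqrt n .\]
This number does not depend on the base point.
Differentiating the equation of parallel transport gives
\begin{equation}\label{eq: holonomy}
 |H_{A+b}(\gamma)-H_A(\gamma)|\le\int_\gamma|b|,\qquad
 |H_A(\gamma_1)-H_A(\gamma_0)|\le\int_{[0,1]\times S^1}|\Gamma^*F_A|,
\end{equation}
where $\Gamma$ is any smooth homotopy from $\gamma_0$ to $\gamma_1$.

The following results are due to Uhlenbeck \cite{Uhlenbeck 1,Uhlenbeck 2}; see also \cite[Sections 2.3 and 4.4]{Donaldson-Kronheimer}.

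\begin{theorem}\label{thm: Uhlenbeck}
(i) Consider a metric on the unit ball in $\R^4$.
There are $\varepsilon,C>0$, depending only on $n$ and on $\mathcal{C}^2$-bounds for the metric and its inverse, such that an ASD connection with energy $e\le\varepsilon$ satisfies $|F_A(0)|^2\le Ce$.

\noindent
(ii) Let $U_j$ be open sets in an oriented $4$-manifold $M$ such that every compact set lies in $U_j$ for large $j$.
Let $g_j$ be metrics on $U_j$ converging to $g$ in $\mathcal{C}^\infty_{loc}$, and let $A_j$ be $g_j$-ASD connections on $U_j$ with energy $\le E$.
Then there are a finite set $S\subset M$ and a $g$-ASD connection $A$ on $M$ with energy $\le E$ such that a subsequence of $A_j$ converges to $A$ in $\mathcal{C}^\infty_{loc}(M\setminus S)$, up to bundle isomorphisms.
We can take $S$ disjoint from every open set on which the curvatures are locally uniformly bounded.

\noindent
(iii) On a ball in $\R^4$, a connection with sufficiently small energy is represented by a connection matrix $\tilde A$ with $d^*\tilde A=0$ and $\|\tilde A\|_{L^2_1}\le C\norm{F_A}_{L^2}$.
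An $L^2_1$ connection matrix which satisfies $d^*\tilde A=0$ and is ASD for a smooth metric is smooth in the interior.
\end{theorem}

We call $A$ in (ii) an \emph{Uhlenbeck limit} of the sequence.

\subsection{Singularities along a surface}

For $SU(2)$ the two lemmas below are contained in the work of Sibner and Sibner \cite{Sibner-Sibner}.
We give direct proofs which apply in every rank.

Let $B\subset\R^2$ be an open disk, and equip $B\times\{w\in\mathbb{C}:|w|<1\}$ with a metric which is smooth up to the boundary.
Let $A$ be a connection of finite energy on the complement of $B\times\{0\}$.
Denote by $e(\rho)$ its energy on $\{|w|<\rho\}$, and set
\[ H(y,\rho):=H_A\bigl(\{y\}\times\{|w|=\rho\}\bigr)\qquad(y\in B).\]
Constants in this subsection depend only on $n$ and the metric.

\begin{lemma}\label{lemma: limit holonomy}
There is a constant $\alpha\ge0$ such that $H(y,\rho)\to\alpha$ as $\rho\to0$ for almost every $y$, and
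\begin{equation}\label{eq: limit holonomy}
 \int_B|H(y,\rho)-\alpha|^2dy\le C\rho^2e(\rho).
\end{equation}
\end{lemma}

\begin{proof}
For $\rho'<\rho$, (\ref{eq: holonomy}) gives
\[ |H(y,\rho)-H(y,\rho')|^2\le C\rho^2\int_{|w|<\rho}|F_A(y,w)|^2dw .\]
So $H(\cdot,\rho)$ converges almost everywhere and in $L^2(B)$ to a function $\alpha$, and (\ref{eq: limit holonomy}) holds.
Also by (\ref{eq: holonomy}), $H$ is locally Lipschitz and $|d_yH|\le C\rho\int_0^{2\pi}|F_A(y,\rho e^{i\theta})|d\theta$.
Hence
\[ \int_0^1\Bigl(\int_B|d_yH|^2dy\Bigr)\frac{d\rho}{\rho}<\infty .\]
The inner integral therefore tends to zero along some sequence $\rho\to0$, and $\alpha$ is constant.
\end{proof}

We call $\alpha$ the \emph{defect} of $A$ along $B\times\{0\}$.

\begin{lemma}\label{lemma: removal}
If $A$ is ASD and its defect is zero, then the bundle and the connection extend smoothly across $B\times\{0\}$.
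\end{lemma}

\begin{proof}
We work over a smaller disk in $B$ and take $\rho$ small.
Let $m(y)$ be the maximum of $|F_A(y,w)|$ for $\rho/2\le|w|\le\rho$, and write $H=H(\cdot,\rho)$.
Theorem \ref{thm: Uhlenbeck} (i), applied on balls of radius comparable to $\rho$, and (\ref{eq: limit holonomy}) give
\begin{equation}\label{eq: removal bounds}
 \rho^4\sup m^2+\rho^2\int m^2dy+\rho^{-2}\int H^2dy\le Ce(2\rho).
\end{equation}
On any disk of radius $\rho$, both the mean and the oscillation of $H$ are at most $Ce(2\rho)^{1/2}$, since $|dH|\le C\rho\sup m$.
Thus $\sup H\le Ce(2\rho)^{1/2}$, which tends to zero with $\rho$.

Let $a$ be the pull-back of $A$ by $y\mapsto(y,\rho)$.
The holonomy around $\{y\}\times\{|w|=\rho\}$ has a small logarithm $\phi(y)$, with $|\phi|\le CH$ and $|d_a\phi|\le C\rho m$.
Let $\pi(y,w)=y$.
Over $\{\rho/2\le|w|\le\rho\}$ we identify the bundle of $A$ with the pull-back by $\pi$ of the bundle of $a$, as follows.
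At $w=\rho e^{i\theta}$ we use $\exp(-\theta\phi/2\pi)$ followed by parallel transport along the circle.
Then we use parallel transport along the radii.
In this identification
\[ A=\pi^*a+b,\qquad |b|\le C(\rho^{-1}H+\rho m)\le C\rho^{-1}.\]
Let $\chi$ be a cut-off function with $\chi=0$ near $\{|w|\le\rho/2\}$, $\chi=1$ near $\{|w|\ge\rho\}$ and $|d\chi|\le C/\rho$.
Define a smooth connection $A_\rho$ to be $A$ on $\{|w|\ge\rho\}$ and $\pi^*a+\chi b$ on $\{|w|\le\rho\}$.
On the latter set
\[ F(A_\rho)=(1-\chi)\pi^*F_a+\chi F_A+d\chi\wedge b+(\chi^2-\chi)\,b\wedge b .\]
So $|F(A_\rho)|\le C(m+\rho^{-2}H)$ there.
By (\ref{eq: removal bounds}), the energy of $A_\rho$ on $\{|w|\le\rho\}$ is at most $Ce(2\rho)$.

Take a ball $Q$ centered on $B\times\{0\}$ on which $A$ has small energy.
By Theorem \ref{thm: Uhlenbeck} (iii), the $A_\rho$ are represented on $Q$ by Coulomb matrices bounded in $L^2_1$.
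Along a sequence $\rho\to0$ these converge weakly to a Coulomb matrix $\tilde A$.
Since $\norm{F^+(A_\rho)}_{L^2}\to0$, the matrix $\tilde A$ is ASD, and hence smooth.
The trivializations are bounded in $L^4_{1,loc}$ on $Q\setminus\{w=0\}$.
A subsequence converges to a trivialization $\tau$ with $d\tau=\tau A-\tilde A\tau$, and this equation shows that $\tau$ is smooth.

The local extensions patch together.
Indeed, two of them differ off $\{w=0\}$ by a unitary gauge transformation with locally bounded derivative.
It extends as a Lipschitz map, and is then smooth by the same equation.
\end{proof}

\begin{corollary}\label{cor: curve}
An ASD connection of finite energy on the complement of a smoothly embedded circle extends smoothly across the circle.
\end{corollary}

\begin{proof}
Locally the circle lies in a surface $B\times\{0\}$.
The connection is smooth across a non-empty open part of this surface, so its defect is zero.
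\end{proof}

\subsection{Unique continuation}

The next lemma is a form of \cite[Lemma (4.3.21)]{Donaldson-Kronheimer} for arbitrary rank.
As there, the proof uses the convexity method of Agmon and Nirenberg \cite{Agmon-Nirenberg}.

\begin{lemma}\label{lemma: unique continuation}
Let $A$ be an ASD connection on a connected manifold $M$.
If the holonomy group of $A$ over some open ball $B$ is abelian, then the restricted holonomy group of $A$ is abelian.
\end{lemma}

\begin{proof}
Let $s$ be a parallel endomorphism defined near a point $x$.
Extend it by radial parallel transport to a geodesic ball about $x$ of radius less than the injectivity radius.
We claim that $\beta:=d_As$ vanishes on this ball.

We have $d_A^+\beta=[F_A^+,s]=0$, and $\beta$ has no radial component.
In polar coordinates and radial gauge, $\beta$ is thus a family of $1$-forms on $S^3$ with $\beta'=-*_rd_{A_r}\beta$, and it vanishes for small $r$.
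Set
\[ h(r):=\norm{\beta}^2,\qquad q(r):=\langle\beta,\beta'\rangle=-\int_{S^3}\langle\beta\wedge d_{A_r}\beta\rangle ,\]
using the $L^2$ inner product of the sphere of radius $r$.
On compact intervals of $r$ we have $h'=2q+O(h)$ and $q'=2\norm{\beta'}^2+O(h)$.
Suppose $h(r_1)=0$ and $h>0$ on $(r_1,r_2]$, where $r_1>0$.
By the Cauchy--Schwarz inequality, $(q/h)'\ge-C(1+|q/h|)$.
So $q/h$, and with it $(\log h)'$, is bounded above on $(r_1,r_2]$.
This contradicts $h(r_1)=0$ and proves the claim.

Consequently parallel endomorphisms can be continued along every path, and they extend over the universal cover of $M$.
Let $\mathcal{Z}$ be the commutant of the holonomy group of $A|_B$ at a point of $B$.
Its elements define parallel endomorphisms on $B$, so the restricted holonomy group commutes with $\mathcal{Z}$.
By hypothesis $\mathcal{Z}$ contains the holonomy group of $A|_B$.
Hence the restricted holonomy group is contained in $\mathcal{Z}$, and is abelian.
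\end{proof}

\section{Holonomy estimate for twisted handles}\label{section: handles}

\subsection{Handles attached along half-cylinders}\label{subsection: attaching}

Let $M$ be an oriented $4$-manifold without boundary.
A \emph{half-cylinder} in $M$ is a submanifold $\Sigma\cong S^1\times[0,\infty)$ which is closed as a subset.
Near $\gamma=\partial\Sigma$ choose tubular coordinates $(z,x)\in S^1\times\R^3$ in which
\begin{equation}\label{eq: coordinates}
 \gamma=\{x=0\},\qquad\Sigma=\{x_1\ge0,\ x_2=x_3=0\}.
\end{equation}
Remove $\Sigma$ and a thin tube $\{|x|<\delta\}$ from $M$.
The remainder has boundary $S^1\times(S^2\setminus\{\mathrm{point}\})=S^1\times\R^2$.
Glue $D^2\times\R^2$ to this boundary by a loop of rotations of $\R^2$.
We say that the resulting manifold is obtained by \emph{attaching a handle along $\Sigma$}.
By the uniqueness of tubular neighborhoods, a change of the coordinates affects only the loop of rotations.

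The name comes from the following case.
Let $M$ be the interior of a compact manifold $K$, let $\mu\subset\partial K$ be an embedded circle, and let $\Sigma=\mu\times[1/2,1)$ in a collar $\partial K\times[0,1]$, where $\partial K=\partial K\times\{1\}$.
Removing $\Sigma$ and the tube gives a manifold diffeomorphic to the union of $M$ with an open tubular neighborhood of $\mu$ in $\partial K$.
So the final result is the interior of $K$ with a $2$-handle attached along $\mu$, for some framing.
The diffeomorphism is the identity outside a small neighborhood of $\Sigma$.

\begin{proposition}\label{prop: handles}
For every $n$ there is a constant $C_n$ with the following property.
Let $(M,g)$ be an oriented Riemannian $4$-manifold, and let $\Sigma_1,\dots,\Sigma_p$ be disjoint half-cylinders with boundaries $\gamma_1,\dots,\gamma_p$.
Set $\Sigma=\bigcup_i\Sigma_i$.
There is a sequence of Riemannian manifolds $M_j$, each obtained from $M$ by attaching a handle along every $\Sigma_i$, such that:

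\noindent
(a) The metric of $M_j$ equals $g$ on $M\setminus\Sigma$ outside tubes about the $\gamma_i$ whose radii tend to zero.

\noindent
(b) If $A_j$ are ASD connections of rank $n$ on $M_j$ with energy $\le E$, then they have an Uhlenbeck limit on $M\setminus\Sigma$ which extends to an ASD connection $A$ on $M$, and
\begin{equation}\label{eq: main estimate}
 \sum_{i=1}^pH_A(\gamma_i)\le C_nE .
\end{equation}
\end{proposition}

It is essential that $C_n$ depends neither on the geometry nor on the number of loops.
The proof occupies the rest of this section.
We write $C$ for constants depending only on $n$.
Constants $c$ may also depend on $M$, $g$ and $\Sigma$, but not on the parameter $\delta$ below or on the connection.
In the next two subsections we consider one half-cylinder and drop the index $i$.

\subsection{The metric on a handle}

Let $L$ be the length of $\gamma$, and write $r=|x|$.
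Choose the coordinates (\ref{eq: coordinates}) on a tube $\{r\le r_0\}$ so that $z\in\R/L\mathbb{Z}$ and so that $g$ agrees with $g_e:=dz^2+|dx|^2$ at the points of $\gamma$.
Set
\[ f:=1-x_1/r\in[0,2],\qquad\Theta:=f(2-f),\]
and let $\theta$ be the angle in the $(x_2,x_3)$-plane.
Then $\Sigma\setminus\gamma=\{f=0\}$ in the tube, and
\begin{equation}\label{eq: funnel}
 r^{-2}g_e=\frac{dz^2+dr^2}{r^2}+\Bigl(\frac{df^2}{\Theta}+\Theta\,d\theta^2\Bigr).
\end{equation}
This is the product of a hyperbolic annulus and the unit sphere.
With respect to it, $r^{-2}(g-g_e)$ and its first two derivatives are bounded by $cr$.
We take $r_0\le L$ so small that $cr_0\le1/100$ and that the tubes about different loops are disjoint and miss the other half-cylinders.

Let $\delta>0$ be small, and put $s=\log(\delta/r)$.
We close up the annulus to a disk $D$ of very large area.
Fix a positive smooth function $\psi(s)$ which equals $e^s$ for $s\le1$ and is constant for $s\ge2$.
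On the cylinder $\{\log(\delta/r_0)\le s\le T\}$ take the metric
\[ g_D=ds^2+\delta^{-2}\psi(s)^2dz^2 ,\]
which agrees with the hyperbolic metric for $s\le1$.
At $s=T$ attach a fixed smooth cap with a product collar, scaled up to fit.
The result is $(D,g_D)$.
Let $\sigma$ be its area form, oriented so that $\sigma\wedge df\wedge d\theta$ is positive on $M$.

Let $D'\subset D$ be the union of $\{s\ge3\}$ and the cap.
Let $\chi:D\to[0,1]$ be a fixed smooth function of $s$ which is $0$ on $\{s\le2\}$ and $1$ on $D'$.
The cap has area at most $c\delta^{-2}$, so we can choose $T$ such that
\[ \delta^{-3}\le\mathrm{area}(D')\le2\delta^{-3},\qquad\int_D\chi\sigma\in2\pi\mathbb{Z}.\]
Note that $\mathrm{area}(D\setminus D')\le c/\delta$.
By the integrality there is a circle bundle over $D$ with a connection form $\eta$ such that $d\eta=\chi\sigma$, and which is the trivial bundle with $\eta=d\theta$ over $\{s\le2\}$.
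Let $\pi:P\to D$ be the associated $2$-sphere bundle.
The function $f$ is defined on $P$.
Set
\[ t:=1-\chi+\delta^3\chi,\qquad\lambda:=t+f\chi,\]
\begin{equation}\label{eq: model}
 \hat g:=\lambda g_D+\frac{df^2}{\Theta}+\Theta\eta^2,\qquad\omega:=\lambda\sigma+df\wedge\eta .
\end{equation}
This is Calabi's ansatz \cite{Calabi}.
The metric $\hat g$ is smooth on $P$ and equals (\ref{eq: funnel}) for $r\ge\delta$.
The form $\omega$ is closed and $\hat g$-self-dual.
The section $\{f=2\}$ has a large positive relative Euler number, while over $D'$ the section $\{f=0\}$ has bounded area. In fact
\begin{equation}\label{eq: small area}
 \int_Dt\sigma\le c/\delta .
\end{equation}
On $\{f\ge1/2\}$ we have $1/2\le\lambda\le3$, and $\hat g$ has bounded geometry there, with bounds independent of all choices.

Take a cut-off function $\beta$ with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$, and set
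\[ \tilde g:=\hat g+\beta(r/\delta)\,r^{-2}(g-g_e).\]
Then $\tilde g=r^{-2}g$ for $r\ge2\delta$, and $\tilde g$ is uniformly close to $\hat g$ in $\mathcal{C}^2$.
Replace the tube $\{r\le r_0\}$ in $M$ by $P$.
In the new manifold, the section $\{f=0\}$ and the part of $\Sigma$ outside the tube form a connected surface $\Sigma_\delta$.
Choose a metric which is conformal to $\tilde g$ on $P$ and equals $g$ outside the part of $P$ over $\{s>-\log2\}$ and the cap.
Finally delete $\Sigma_\delta$, and call the result $M_\delta$.
It is obtained from $M$ by attaching a handle along $\Sigma$.

Fix a tubular neighborhood of $\Sigma\setminus\gamma$ which, in the tube, has fiber coordinate $w=\sqrt f\,e^{i\theta}$.
Using the fibers of $P$, it extends to a tubular neighborhood of $\Sigma_\delta$.
By Lemma \ref{lemma: limit holonomy}, a connection of finite energy on $M_\delta$ has a well-defined defect $\alpha$, which is constant along all of $\Sigma_\delta$.

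\subsection{Averaging over the fibers}

Let $A$ be an ASD connection on $M_\delta$ of finite energy, and let $e$ be its energy on $P\setminus\{f=0\}$.
We will pair $F=F_A$ with the closed self-dual form $\omega$.
This is the mechanism behind the obstructions in \cite{Taubes}, but we use it one fiber at a time.

Write
\[ F=F_0\,df\wedge\eta+df\wedge F_1+\eta\wedge F_2+F_3\,\sigma ,\]
where $F_1,F_2$ are horizontal $1$-forms.
We measure horizontal forms with $g_D$.
From (\ref{eq: model}),
\begin{equation}\label{eq: energy}
 \int_D\Bigl(\int_0^2\!\!\int_0^{2\pi}\bigl(\lambda|F_0|^2+\Theta|F_1|^2\bigr)\,d\theta\,df\Bigr)\sigma\le Ce .
\end{equation}

Let $a_0$ be the restriction of $A$ to the section $\{f=2\}\cong D$.
Parallel transport from this section along the meridians of the fibers identifies the bundle over $\{f>0\}$ with a pull-back from $D$.
In this identification
\[ A=\pi^*a_0+u\eta+v ,\]
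where $v$ is a horizontal $1$-form, $u$ and $v$ vanish at $f=2$, and
\begin{equation}\label{eq: radial}
 \partial_fu=F_0,\qquad\partial_fv=F_1,\qquad F_3\sigma=F_{a_0}+d^H_{a_0}v+v\wedge v+\chi u\sigma .
\end{equation}
Here $d^H_{a_0}v$ is the horizontal part of the covariant exterior derivative.
It differs from the derivative in a local trivialization of $P$ by a term containing $\partial_\theta v$, whose mean over $\theta$ is zero.

Define two functions on $D$ by
\[ U:=\int_0^2\!\!\int_0^{2\pi}|F_0|\,d\theta\,df,\qquad I:=\int_0^2\frac{df}{\lambda}\le\frac2t .\]
The Cauchy--Schwarz inequality and (\ref{eq: energy}) give
\begin{equation}\label{eq: U}
 \int_DI^{-1}U^2\sigma\le Ce,\qquad\text{and hence}\qquad\int_DtU^2\sigma\le Ce .
\end{equation}
For $y\in D$ and $\kappa>0$, let $h(y,\kappa)$ be the holonomy around the circle $\{f=\kappa\}$ in the fiber over $y$, and let $\bar u(y,\kappa)$ be the mean of $u$ on that circle.
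The holonomy is obtained by solving $h'=-uh$, and $\int_0^{2\pi}|u|\,d\theta\le U$.
Therefore
\begin{equation}\label{eq: h}
 |h-1|\le U,\qquad|h-1+2\pi\bar u|\le U^2 .
\end{equation}

\begin{lemma}\label{lemma: defect}
The defect of $A$ satisfies $\alpha^2\le C\delta^3\log(1/\delta)\,e$.
In particular
\[ \alpha\int_Dt\sigma\le c\sqrt{\delta\log(1/\delta)\,e}.\]
\end{lemma}

\begin{proof}
By (\ref{eq: h}), $\alpha\le U$ almost everywhere.
On $D'$ we have $I=\log(1+2\delta^{-3})$, and $D'$ has area at least $\delta^{-3}$.
Apply (\ref{eq: U}), and then (\ref{eq: small area}).
\end{proof}

For $2\delta\le\rho\le r_0/2$, let $D(\rho)\subset D$ be the disk bounded by $\{r=\rho\}$, and let $\gamma_\rho$ be the loop $\{r=\rho,\ f=2\}$ in $M$.
Define $\Phi:=\int_0^2\int_0^{2\pi}|v|\,d\theta\,df$, a function on $D$.

\begin{lemma}\label{lemma: averaging}
There is $\varepsilon_1>0$, depending only on $n$, such that if $e\le\varepsilon_1$ then
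\begin{equation}\label{eq: v}
 \int_{D(r_0/2)}\Bigl(\int_0^2\!\!\int_0^{2\pi}|v|^2d\theta\,df\Bigr)\sigma\le Ce
\end{equation}
and, with the line integral taken with respect to $g_D$,
\begin{equation}\label{eq: averaging}
 H_A(\gamma_\rho)\le\int_{\partial D(\rho)}\Phi+Ce+c\sqrt{\rho e}+\alpha\int_Dt\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $m(y)$ be the maximum of $|F|_{\hat g}$ on the hemisphere $\{f\ge1\}$ over $y$.
We apply Theorem \ref{thm: Uhlenbeck} (i) on balls of a fixed radius in $\{f\ge1/2\}$, where the geometry is uniformly bounded.
This fixes $\varepsilon_1$ and gives $\int_{D(r_0/2)}m^2\sigma\le Ce$.
Since $|F_1|\le C\Theta^{-1/2}|F|_{\hat g}$, equation (\ref{eq: radial}) gives $|v|\le Cm$ for $f\ge1$.
For $f\le1$ we have $\Theta\ge f$, so along each meridian
\[ |v(f)-v(1)|^2\le\log(1/f)\int_0^1\Theta|F_1|^2df .\]
The function $\log(1/f)$ is integrable, so (\ref{eq: v}) follows from (\ref{eq: energy}).

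Define $R$ by $F\wedge\omega=R\,\sigma\wedge df\wedge\eta$, that is, $R=F_3+\lambda F_0$.
Since $\partial_f\lambda=\chi$, (\ref{eq: radial}) becomes
\begin{equation}\label{eq: identity}
 R\sigma=F_{a_0}+d^H_{a_0}v+v\wedge v+\partial_f(\lambda u)\,\sigma .
\end{equation}
The form $F$ is $\tilde g$-ASD and $\omega$ is $\hat g$-self-dual.
So $R=0$ where $\tilde g=\hat g$, and $|R|\le cr|F|_{\hat g}$ on $\{r\ge\delta\}$.
As $\int_{\delta\le r\le\rho}r^2\sigma\le L\rho$, we get
\begin{equation}\label{eq: R}
 \int_{\pi^{-1}D(\rho)}|F\wedge\omega|\le c\sqrt{\rho e}.
\end{equation}

For $0<\kappa<1$, let $\mean{\cdot}$ denote the mean over the part $\{\kappa\le f\le2\}$ of a fiber, with respect to $d\theta\,df$.
Consider the smooth unitary connection $a_\kappa:=a_0+\mean v$ on $D$.
Taking the mean of (\ref{eq: identity}), and using $u=0$ at $f=2$, we obtain
\[ F(a_\kappa)=\mean R\sigma+\mean v\wedge\mean v-\mean{v\wedge v}+\frac{t+\kappa\chi}{2-\kappa}\,\bar u(\cdot,\kappa)\,\sigma .\]
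Integrate the norm of this over $D(\rho)$.
The first term contributes at most $c\sqrt{\rho e}$ by (\ref{eq: R}), and the next two at most $Ce$ by (\ref{eq: v}).
By (\ref{eq: h}) we have $2\pi|\bar u|\le|h-1|+U^2$.
Moreover $|h-1|\le U\in L^2(D)$, and $|h(y,\kappa)-1|\to\alpha$ for almost every $y$ as $\kappa\to0$.
Dominated convergence and (\ref{eq: U}) now give
\[ \limsup_{\kappa\to0}\int_{D(\rho)}|F(a_\kappa)|\le Ce+c\sqrt{\rho e}+\alpha\int_Dt\sigma .\]
Finally $D(\rho)$ is a disk and $|\mean v|\le\Phi$, so (\ref{eq: holonomy}) gives
\[ H_A(\gamma_\rho)=H_{a_0}(\partial D(\rho))\le\int_{\partial D(\rho)}\Phi+\int_{D(\rho)}|F(a_\kappa)| .\]
Letting $\kappa\to0$ proves (\ref{eq: averaging}).
\end{proof}

\subsection{Proof of Proposition \ref{prop: handles}}

Take $\delta_j\to0$, and let $M_j$ be the result of the above construction, performed along every $\Sigma_i$ with $\delta=\delta_j$.
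Then (a) holds.
Let $A_j$ be as in (b).
After passing to a subsequence, they have an Uhlenbeck limit $A$ on $M\setminus\Sigma$, and the energy $e_{i,j}$ of $A_j$ on the $i$-th copy of $P$ converges to a number $e_i$.
We have $\sum_ie_i\le E$.

\textbf{Step 1}: The limit extends to $M$.
Take a chart of the tubular neighborhood around a point of $\Sigma_i\setminus\gamma_i$.
For large $j$ the metric of $M_j$ equals $g$ on this chart, and the defects of the $A_j$ tend to zero by Lemma \ref{lemma: defect}.
For each $\rho$, almost all of the circles $\{y\}\times\{|w|=\rho\}$ avoid the finite set where convergence fails.
So (\ref{eq: limit holonomy}) and Fatou's lemma give $\int H(y,\rho)^2dy\le c\rho^2E$ for the limit $A$.
Thus its defect is zero.
By Lemma \ref{lemma: removal} and Corollary \ref{cor: curve}, $A$ extends to an ASD connection on $M$.

\textbf{Step 2}: We have $H_A(\gamma_i)\le Ce_i$ for every $i$.
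Decrease $\varepsilon_1$, if necessary, so that it is less than the constant $\varepsilon$ of Theorem \ref{thm: Uhlenbeck} (i) for metrics close to the Euclidean one.
If $e_i\ge\varepsilon_1$, the claim follows from $H_A\le2\sqrt n$.
Suppose $e_i<\varepsilon_1$.
Then no energy concentrates in $\{r<r_0\}\setminus\Sigma_i$, so the convergence is smooth there, and Lemma \ref{lemma: averaging} applies for large $j$.

Fix $\rho\le r_0/4$, and let $\Omega=\{\rho\le r\le2\rho\}\subset D$.
Its area is $L/2\rho$.
Integrate (\ref{eq: averaging}) for $A_j$ over the radii $\rho'\in[\rho,2\rho]$ against $d\rho'/\rho'$.
By Lemma \ref{lemma: defect} the last term disappears as $j\to\infty$, and we get
\begin{equation}\label{eq: integrated}
 \int_\rho^{2\rho}H_A(\gamma_{\rho'})\frac{d\rho'}{\rho'}\le\limsup_{j\to\infty}\int_\Omega\Phi_j\sigma+Ce_i+c\sqrt{\rho E}.
\end{equation}
To estimate $\int_\Omega\Phi_j\sigma$, split the fibers at $f=\kappa$.
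By (\ref{eq: v}), the part $\{f\le\kappa\}$ contributes at most $C(\kappa LE/\rho)^{1/2}$, uniformly in $j$.
On the part $\{f\ge\kappa\}$, (\ref{eq: radial}) bounds $|v_j|$ by $C\sup|F(A_j)|_{\hat g}$, the supremum being taken over this part of $\pi^{-1}\Omega$.
There the $A_j$ converge smoothly to $A$.
Since $A$ is smooth on $M$, we have $|F_A|_{\hat g}\le c_Ar^2$ for a constant $c_A$ independent of $\rho$ and $\kappa$.
So in the limit this part contributes at most $Cc_AL\rho$.
Letting $\kappa\to0$, we see that the $\limsup$ in (\ref{eq: integrated}) is at most $Cc_AL\rho$.

Now let $\rho\to0$.
The left-hand side of (\ref{eq: integrated}) tends to $(\log2)H_A(\gamma_i)$, and the claim follows.
Summing over $i$ proves (\ref{eq: main estimate}). \qed

\section{A family of knots with trivial Alexander polynomial}\label{section: knots}

\begin{lemma}\label{lemma: Z}
There are a compact connected oriented smooth $4$-manifold $Z$ with connected boundary, disjoint embedded circles $\mu_1,\mu_2,\mu_3\subset\partial Z$, and loops $a_1,a_2,a_3$ in $\Int Z$ with a common base point, such that:

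\noindent
(i) $a_\nu$ is freely homotopic to $\mu_\nu$.

\noindent
(ii) $[[a_1,a_2],a_3]=1$ in $\pi_1(Z)$.

\noindent
(iii) Attaching $2$-handles to $Z$ along $\mu_1,\mu_2,\mu_3$, with arbitrary framings, gives the trace of a knot $J$ with $\Delta_J=1$.
\end{lemma}

\begin{proof}
Start with the Borromean rings $L_0\cup L'\cup L_3$, and replace $L'$ by its untwisted Bing double $L_1\cup L_2$.
The result is one of Milnor's Brunnian links \cite{Milnor}: every proper sublink is trivial.
In the Borromean rings each component represents a commutator of meridians of the other two.
The Bing double and a meridian of $L'$ form another copy of the Borromean rings.
Hence, in the complement of $L_1\cup L_2\cup L_3$, the curve $L_0$ represents $[[a_1,a_2],a_3]$ up to conjugation and inversion, for suitably based and oriented meridians $a_\nu$ of $L_\nu$.

Let $Z$ be the handlebody whose Kirby diagram has dotted circles $L_1,L_2,L_3$ and a $0$-framed $2$-handle along $L_0$.
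Let $\mu_\nu$ be a meridian of $L_\nu$, and push the loops $a_\nu$ into the interior.
Then (i) and (ii) hold.

A $2$-handle along $\mu_\nu$ with framing $k_\nu$ cancels the $1$-handle $L_\nu$ (see \cite[Section 5.4]{Gompf-Stipsicz}).
After the three cancellations we are left with $B^4$ and one $2$-handle.
Its attaching knot $J$ is the image of $L_0$ in the $3$-sphere obtained by $(-1/k_\nu)$-surgery on the unlink $L_1\cup L_2\cup L_3$.
Its framing is still $0$, because all linking numbers vanish.

The infinite cyclic cover of the exterior of the unknot $L_0$ is $\R\times D^2$.
Any two of the $L_\nu$ bound disjoint disks in the complement of $L_0$, and these disks lift to the cover.
So all lifts of the $L_\nu$ are circles with pairwise linking number zero, and the $0$-framings lift to $0$-framings.
The first homology of the complement of the lifts is thus freely generated by their meridians, and their longitudes are null-homologous in it.
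The surgeries kill all these generators.
Hence the infinite cyclic cover of the exterior of $J$ has $H_1=0$, and $\Delta_J=1$.
\end{proof}

\section{Non-existence of non-abelian instantons}\label{section: non-abelian}

Let $X$ be a rich manifold.
Fix a coordinate ball $B_0\subset X$ with compact closure.
Fix also a countable $\mathcal{C}^1$-dense set $\mathcal{L}$ of smooth loops in $B_0$ based at its center.
Let $\tau=(n,N,\ell,\ell')$, where $n,N$ are positive integers and $\ell,\ell'\in\mathcal{L}$.

On an oriented Riemannian $4$-manifold containing $B_0$, a \emph{$\tau$-connection} is an ASD connection $A$ of rank $n$ with energy $\le N$ such that
\[ \sup_{B_0}|F_A|\le N,\qquad|\Hol_A(\ell)\Hol_A(\ell')-\Hol_A(\ell')\Hol_A(\ell)|\ge1/N .\]
The curvature bound prevents bubbling in $B_0$.
So an Uhlenbeck limit of $\tau$-connections is a $\tau$-connection.
Let $\mathcal{B}_\tau\subset\Met(X)$ be the set of metrics for which $X$ carries a $\tau$-connection.

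\begin{proposition}\label{prop: non-abelian}
The set $\mathcal{B}_\tau$ is closed and nowhere dense.
\end{proposition}

\begin{proof}
It is closed by Theorem \ref{thm: Uhlenbeck} (ii).
Suppose that it has an interior point $g_0$.
Then there is a compact set $K_0\supset\overline{B_0}$ such that every metric equal to $g_0$ near $K_0$ belongs to $\mathcal{B}_\tau$.
This has the following consequence.

\smallskip
\noindent
$(*)$ \emph{Let $M\subset X$ be an open set containing $K_0$, with any metric equal to $g_0$ near $K_0$. Then $M$ carries a $\tau$-connection.}
\smallskip

\noindent
Indeed, the restriction of the metric to any relatively compact open subset of $M$ containing $K_0$ extends to $X$.
So each such subset carries a $\tau$-connection, and we take an Uhlenbeck limit.
We will derive a contradiction from $(*)$.

\textbf{Step 1}: An auxiliary manifold.
Choose a compact connected codimension zero submanifold $K\subset X$ with $K_0\subset\Int K$.
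Let $V$ be the component of $X\setminus K$ given by Definition \ref{def: rich}, and let $Y$ be a component of $\partial K$ adjacent to $V$.
We form all boundary connected sums with $K$ along $Y$.
If $\Delta_{J_1}=\dots=\Delta_{J_m}=1$, we can join $Y$ to disjoint copies of the $T(J_i)$ in $V$ by disjoint arcs.
Hence
\begin{equation}\label{eq: embedding}
 K\,\natural\,T(J_1)\,\natural\cdots\natural\,T(J_m)\ \text{ embeds in }X,
\end{equation}
preserving orientation, and by the identity near $K_0$.

Let $Z_1,Z_2,\dots$ be copies of the manifold $Z$ of Lemma \ref{lemma: Z}.
Choose open $3$-balls $b_1,b_2,\ldots\subset Y$ with disjoint closures.
Identify $b_i$, reversing orientation, with an open ball in $\partial Z_i$ away from the circles $\mu_\nu$.
Set
\[ M^{(m)}:=\Int K\cup\bigcup_{i\le m}(b_i\cup\Int Z_i),\qquad M^{(\infty)}:=\bigcup_mM^{(m)}.\]
These are connected oriented manifolds without boundary, and $M^{(m)}$ is the interior of $K\natural Z_1\natural\cdots\natural Z_m$.
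Let $W^{(0)}\subset\Int K$ be an open collar of $Y$ whose closure misses $K_0$, and set $W^{(m)}:=W^{(0)}\cup\bigcup_{i\le m}(b_i\cup\Int Z_i)$.

Fix a smooth null-homotopy of $[[a_1,a_2],a_3]$ in $\Int Z$, and a compact neighborhood $Z'\subset\Int Z$ of its image.
Give $M^{(\infty)}$ a metric which equals $g_0$ near $K_0$ and restricts to one and the same metric on all the copies $Z_i'$ of $Z'$.

\textbf{Step 2}: The loops.
All based loops and paths will be smooth and stationary near their ends, so that their products are smooth maps.
Fix a coordinate ball $B\subset W^{(0)}$.
Choose triples $(\ell_{i,1},\ell_{i,2},\ell_{i,3})$, $i\ge1$, of loops in $B$ with common base point $p_i$, such that every triple of loops in $B$ with a common base point is the $\mathcal{C}^1$-limit of a subsequence.
Let $a_{i,\nu}$ be the copy of $a_\nu$ in $Z_i$.
Choose a path $\xi_i$ in $W^{(0)}\cup b_i\cup\Int Z_i$ from $p_i$ to the base point of the $a_{i,\nu}$.
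Let $\Gamma_i$ be the union of the images of $\xi_i$, the $\ell_{i,\nu}$ and the $a_{i,\nu}$.
By general position we can make these choices inductively so that the sets $\Gamma_i$ are pairwise disjoint.
Define loops in $\Gamma_i$ by
\[ \zeta_{i,\nu}:=\ell_{i,\nu}^{-1}\cdot\xi_i\cdot a_{i,\nu}\cdot\xi_i^{-1}\qquad(\nu=1,2,3).\]

\textbf{Step 3}: Attaching handles.
Fix $m$.
For $i\le m$ choose pairwise disjoint embedded loops $\gamma^m_{i,\nu}$ in $W^{(m)}$ which are homotopic there to the $\zeta_{i,\nu}$ and within $1/m$ of them in $\mathcal{C}^1$.

In a collar of $\partial Z_i$ we have the half-cylinders $\mu_\nu\times[1/2,1)$.
Since $\ell_{i,\nu}$ is null-homotopic, Lemma \ref{lemma: Z} (i) shows that $\gamma^m_{i,\nu}$ is homotopic in $W^{(m)}$ to the boundary of the corresponding half-cylinder.
In dimension four, homotopic embeddings of a closed $1$-manifold are isotopic.
So a compactly supported ambient isotopy of $W^{(m)}$ carries these half-cylinders to disjoint half-cylinders $\Sigma_{i,\nu}\subset M^{(m)}$ with $\partial\Sigma_{i,\nu}=\gamma^m_{i,\nu}$.

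Apply Proposition \ref{prop: handles} to $M^{(m)}$ and these $3m$ half-cylinders, taking the tubes inside $W^{(m)}$.
By Section \ref{subsection: attaching} and Lemma \ref{lemma: Z} (iii), each of the resulting manifolds $M_j$ is diffeomorphic to the interior of a manifold as in (\ref{eq: embedding}), by a diffeomorphism which is the identity near $K_0$.
The knots depend on $j$, but this does not matter.
By $(*)$, every $M_j$ carries a $\tau$-connection.
Proposition \ref{prop: handles} (b) then gives a $\tau$-connection $A_m$ on $M^{(m)}$ with
\begin{equation}\label{eq: sum}
 \sum_{i\le m}\sum_{\nu=1}^3H_{A_m}(\gamma^m_{i,\nu})\le C_nN .
\end{equation}

\textbf{Step 4}: The limit $m\to\infty$.
Let $A$ be an Uhlenbeck limit of the $A_m$ on $M^{(\infty)}$.
It is a $\tau$-connection.
The convergence is smooth off a finite set, and this set meets only finitely many of the disjoint sets $\Gamma_i$.
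So there is $i_0$ such that $H_{A_m}(\gamma^m_{i,\nu})\to H_A(\zeta_{i,\nu})$, along the subsequence, for every $i\ge i_0$.
By (\ref{eq: sum}), $\sum_{i\ge i_0}\sum_\nu H_A(\zeta_{i,\nu})\le C_nN$.
In particular
\begin{equation}\label{eq: close}
 \bigl|\Hol_A(\ell_{i,\nu})-\Hol_A(\xi_i\cdot a_{i,\nu}\cdot\xi_i^{-1})\bigr|=H_A(\zeta_{i,\nu})\longrightarrow0\qquad(i\to\infty).
\end{equation}

The energy of $A$ on $Z_i'$ also tends to zero as $i\to\infty$.
These sets are all isometric, so Theorem \ref{thm: Uhlenbeck} (i) shows that $F_A$ tends to zero uniformly on the image of the null-homotopy.
By (\ref{eq: holonomy}), $H_A([[a_{i,1},a_{i,2}],a_{i,3}])\to0$.
Conjugation by parallel transport along $\xi_i$ does not change this quantity.
Together with (\ref{eq: close}), this gives
\[ H_A\bigl([[\ell_{i,1},\ell_{i,2}],\ell_{i,3}]\bigr)\longrightarrow0 .\]
The connection $A$ is smooth on $B$, and the triples accumulate at every triple of loops in $B$.
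Hence the holonomy group of $A|_B$ satisfies $[[h_1,h_2],h_3]=1$ identically.
Its closure is a connected compact nilpotent Lie group, that is, a torus.

By Lemma \ref{lemma: unique continuation}, the restricted holonomy group of $A$ is abelian.
But $\ell$ and $\ell'$ are null-homotopic, and their holonomies do not commute because $A$ is a $\tau$-connection.
This is the desired contradiction.
\end{proof}

\section{Non-existence of abelian instantons}\label{section: abelian}

The next proposition does not need richness.
Its proof uses a cut-off argument like the one in \cite[Section 7]{Tsukamoto}.

\begin{proposition}\label{prop: abelian}
Let $X$ be a connected non-compact oriented smooth $4$-manifold with $b_-(X)=0$.
For generic $g$, every closed $g$-ASD real $2$-form in $L^2(X)$ is zero.
\end{proposition}

\begin{proof}
Exhaust $X$ by compact domains $K_N$.
Let $\mathcal{B}'_N$ be the set of metrics admitting a closed ASD form $\varphi$ with $\norm\varphi_{L^2(X)}\le1$ and $\norm\varphi_{L^2(K_N)}\ge1/N$.
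Such forms are harmonic, so $\mathcal{B}'_N$ is closed by elliptic estimates.
It suffices to show that it has no interior point.

If $g_0$ is an interior point, then $\mathcal{B}'_N$ contains all metrics which agree with $g_0$ near some compact set $K_0\supset K_N$.
Choose a compact codimension zero submanifold $K$ with $K_0\subset\Int K$.
Give $\Int K$ a metric which equals $g_0$ near $K_0$ and has a product end $Y\times[0,\infty)$, where $Y=\partial K$.
Exhausting $\Int K$ and taking a limit, as in the proof of $(*)$, we obtain a non-zero closed ASD form $\varphi\in L^2(\Int K)$.

There is a sequence $T\to\infty$ along which $\epsilon_T:=\int_{Y\times\{T\}}|\varphi|^2$ tends to zero.
The cohomology class of $\varphi|_{Y\times\{T\}}$ is independent of $T$, so it vanishes.
By Hodge theory on $Y$, we have $\varphi|_{Y\times\{T\}}=d\beta$ with $\norm\beta_{L^2(Y)}^2\le c\,\epsilon_T$, where $c$ is independent of $T$.
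Extend $\beta$ to a primitive of $\varphi$ on the whole end.
Cutting off this primitive beyond $Y\times\{T\}$ gives a compactly supported closed form $\varphi'$ which equals $\varphi$ on the compact region $K(T)$ bounded by $Y\times\{T\}$.
Since $b_-(X)=0$, Stokes' theorem gives
\[ 0\le\int_X\varphi'\wedge\varphi'\le-\int_{K(T)}|\varphi|^2d\vol+\Bigl|\int_Y\beta\wedge d\beta\Bigr|\le-\int_{K(T)}|\varphi|^2d\vol+\sqrt c\,\epsilon_T .\]
Letting $T\to\infty$ we get $\varphi=0$, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{section: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
There are countably many $\tau$.
By Proposition \ref{prop: non-abelian}, a generic metric $g$ lies in none of the sets $\mathcal{B}_\tau$.
Let $A$ be a $g$-instanton with compact structure group $G$.
Using a faithful unitary representation of $G$, we regard it as a unitary connection of some rank $n$.

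Suppose that its restricted holonomy group is not abelian.
By Lemma \ref{lemma: unique continuation}, the holonomy group of $A|_{B_0}$ is not abelian.
So some loops $\ell,\ell'\in\mathcal{L}$ have non-commuting holonomies.
The energy of $A$ is finite, and its curvature is bounded on $B_0$.
Hence $A$ is a $\tau$-connection for $\tau=(n,N,\ell,\ell')$ with $N$ large, contrary to the choice of $g$.
This proves (a).

In case (b) we may assume that $g$ also satisfies the conclusion of Proposition \ref{prop: abelian}.
Since $X$ is simply-connected, the full holonomy group of $A$ is abelian by (a).
So the Hermitian bundle splits into parallel line bundles.
Their curvatures are, up to a factor $\sqrt{-1}$, closed ASD real $2$-forms in $L^2$.
They vanish, and $A$ is flat.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: exotic} and \ref{thm: general}]
Give $X$ a rich smooth structure (Proposition \ref{prop: rich}).
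It is rich for both orientations, and reversing the orientation interchanges self-dual and anti-self-dual connections.
By Baire's theorem there is a metric which satisfies the conclusions of Theorem \ref{thm: main} for both orientations.
These conclusions depend only on the conformal class.
Every conformal class contains a complete metric of bounded geometry (M\"uller--Nardmann \cite[Theorem 1.4 and Corollary 1.5]{Muller-Nardmann}).
This proves Theorem \ref{thm: general}.

If $X$ is the topological $\R^4$, then it is simply-connected and $H^2_c(X;\R)=0$.
So Theorem \ref{thm: main} (b) applies to both orientations, and we obtain Theorem \ref{thm: exotic}.
\end{proof}

\end{document}
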